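\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hk}{\mathcal{H}}

\begin{document}

\title{Optimal quadratures for bandlimited functions\\ and the prolate spheroidal wave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prolate spheroidal wave functions (PSWFs) are the standard tool for building quadratures for bandlimited functions on an interval. We determine, up to an absolute constant, the best accuracy that any such quadrature can attain. For functions of band limit $2c$ and unit norm in $L^1(\R)$, the smallest worst-case error of an $n$-point rule on $[-1,1]$ lies between $\mu_n$ and $160\,\mu_n$. Here $\mu_n$ is the $n$th eigenvalue of the time and frequency limiting operator of band limit $c$. The result holds for all $n$ and $c$, and the upper bound is achieved with positive weights.

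We also prove an exact quadrature identity at the roots of a PSWF. It yields a rule with positive weights in closed form. Up to polynomial factors, the error of this rule at band limit $2c$ is the square of the bound previously proved for these nodes.
\end{abstract}

\noindent{\bf Math subject classification:} 33E10, 41A55, 47B35, 65D32

\section{Introduction}

The aim of this paper is to find out how accurately a bandlimited function can be integrated over $I=[-1,1]$ from $n$ of its values.

Let $\B^p_\sigma$ denote the space of entire functions of exponential type at most $\sigma$ that belong to $L^p(\R)$. We call $\sigma$ the band limit. Computations with such functions on $I$ rest on the prolate spheroidal wave functions (PSWFs) $\psi_0,\psi_1,\dots$ of \cite{SP}, which solve
\begin{equation}\label{int}
\lambda_n\psi_n(x)=\int_{-1}^1\psi_n(t)e^{icxt}\,dt .
\end{equation}
The numbers $\mu_n=c|\lambda_n|^2/(2\pi)$ are the eigenvalues of the time and frequency limiting operator. They stay near $1$ until $n\approx2c/\pi$, and then decay rapidly. Their size is now well understood (see \cite{LW,BK,KRD,Kul}).

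Several quadratures for bandlimited functions are in use (see \cite{Tref} for a discussion). Xiao, Rokhlin and Yarvin \cite{XRY} constructed generalized Gaussian rules, exact on $2n$ PSWFs. They also used the $n$ roots of $\psi_n$ in $I$ as nodes for band limit $2c$; a fast algorithm for such rules is given in \cite{GR}. Beylkin and Monz\'on \cite{BM} took their nodes from eigenvectors of Toeplitz matrices. Osipov \cite{Os} proved explicit inequalities for PSWFs with a view to numerical algorithms. Osipov and Rokhlin \cite{OR1,OR2} used them to analyze a rule at the roots of $\psi_n$. They proved that, for large enough $n$, it integrates $\psi_0,\dots,\psi_{n-1}$ with error at most $|\lambda_n|(24\log(1/|\lambda_n|)+6\chi_n)$, where $\chi_n$ is the eigenvalue in \eqref{ode} below. Their experiments point to an error of order $|\lambda_n|^2$ for exponentials of band limit $c$, and of order $|\lambda_n|$ for band limit $2c$.

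Generalized Gaussian rules and eigenvalue asymptotics indicate the exponential rate at which the best possible error decays. To our knowledge, this error has not been determined to within a bounded factor. Nor has a rule with weights in closed form been proved to attain the optimal rate. We settle both questions. The minimal error $e_n$ on the unit ball of $\B^1_{2c}$ satisfies
\[
\mu_n\le e_n\le160\,\mu_n\qquad\text{for all } n\ge0,\ c>0 .
\]
Moreover, the optimal rate $|\lambda_n|^2$ at band limit $2c$ is attained at the roots $t_j$ of $\psi_n$ by the weights
\[
\frac{2\psi_n^2(1)}{(1-t_j^2)\,\psi_n'(t_j)^2},
\]
which reduce to the Gauss--Legendre weights as $c\to0$.

Several ideas come from earlier work. The lower bound is a standard dimension count, as in Melkman's work on optimal interpolation \cite{Mel}. Our quadrature identity is a continuous counterpart of the representation of Toeplitz matrices in \cite{BM}. We prove it by integrating $1/((z^2-1)\psi_n^2)$ over the squares used in \cite{OR1} for $1/\psi_n$. The constant $160$ comes from the theorem of Adamyan, Arov and Krein \cite{AAK}, applied in a plane slit near the turning points of \eqref{ode}. Both the use of such a domain and the use of positive Hankel operators are familiar in rational approximation \cite{GoR,BPS}. The main point is to compare the resulting singular value directly with $\mu_n$, without asymptotics for either quantity.

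Section~\ref{prel} collects known facts. Section~\ref{summ} states the results, and Section~\ref{anal} proves them. Section~\ref{last} contains an example and some open questions.

\section{Mathematical Preliminaries}\label{prel}

\subsection{Bandlimited Functions}

The following facts can be found in \cite{Boas}. If $f\in\B^\infty_\sigma$, then $|f(x+iy)|\le\|f\|_\infty e^{\sigma|y|}$. If $f\in\B^1_\sigma$, then $\|f\|_\infty\le(\sigma/\pi)\|f\|_1$ and $\|f'\|_1\le\sigma\|f\|_1$, and $f$ tends to zero along every horizontal line. All these norms are taken over $\R$.

On an interval of length $\delta$ centered at $s$ we have $|f(s)|\le\delta^{-1}\int|f|+\frac12\int|f'|$. Hence, if the points of $S\subset\R$ are at least $\delta$ apart,
\begin{equation}\label{samp}
\sum_{s\in S}|f(s)|\le\Big(\frac1\delta+\frac\sigma2\Big)\|f\|_1,\qquad f\in\B^1_\sigma .
\end{equation}

\subsection{Prolate Spheroidal Wave Functions}

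The facts in this paragraph are in \cite{SP,ORX,OR1}. We order the $\psi_n$ so that $1>\mu_0>\mu_1>\dots>0$, and normalize them in $L^2(I)$ with $\psi_n(1)>0$. They are real, have the parity of $n$, and extend by \eqref{int} to elements of $\B^2_c$. Also, $\lambda_n=i^n|\lambda_n|$, and
\begin{equation}\label{orth}
\int_I\psi_j\psi_k=\mu_k\int_\R\psi_j\psi_k=\delta_{jk}.
\end{equation}
In the whole complex plane,
\begin{equation}\label{ode}
\big((1-z^2)\psi_n'\big)'+(\chi_n-c^2z^2)\psi_n=0,
\end{equation}
where $n(n+1)<\chi_n<n(n+1)+c^2$. All roots of $\psi_n$ are real and simple. Exactly $n$ of them, $t_1<\dots<t_n$, lie in $(-1,1)$.

\begin{thm}[\cite{Os}]\label{osi}
If $n\ge\max\{2,2c/\pi\}$, then $\chi_n>c^2$. If $\chi_n>c^2$, then $\psi_n^2(1)>1/2$ and
\begin{equation}\label{sonin}
\psi_n^2(x)+\frac{(1-x^2)\psi_n'(x)^2}{\chi_n-c^2x^2}\le\psi_n^2(1),\qquad x\in I .
\end{equation}
\end{thm}

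It is known that $\mu_n\ge1/2$ for $c\ge\pi(n+1)/2$ \cite{Lan}, that $\partial_c\log\mu_n=2\psi_n^2(1)/c$ \cite{Fuchs}, and that $\psi_n^2(1)<n+1/2$ \cite{RX}. Together, these give
\begin{equation}\label{mulow}
\mu_n\ge\frac12\min\Big\{1,\Big(\frac{2c}{\pi(n+1)}\Big)^{2n+1}\Big\}.
\end{equation}

\subsection{Sturm Comparison}\label{sturm}

Suppose that $\Psi''+Q\Psi=0$ and $k>0$. The angle defined by $\tan\theta=k\Psi/\Psi'$ satisfies $\theta'=k\cos^2\theta+(Q/k)\sin^2\theta$. This has two consequences. If $Q\le k^2$ between a root of $\Psi$ and a root of $\Psi'$, then these roots are at least $\pi/(2k)$ apart. If $Q\ge k^2$ on an open interval where $\Psi\Psi'\ne0$, then its length is at most $\pi/(2k)$.

\subsection{Hardy Spaces and a Slit Plane}\label{slit}

We use the basic theory of the Hardy spaces $H^p$ of the unit disk \cite{Duren}, with normalized arc length $dm$ on the circle. For $a>1$, put
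\[
J=\{s\in\R:|s|\ge a\},\qquad\Omega=\mathbb C\setminus J,\qquad X(z)=\sqrt{a^2-z^2},
\]
where $\operatorname{Re}X>0$ in $\Omega$. Then $\operatorname{Re}X(z)\ge|\operatorname{Im}z|$. The function $\phi(\zeta)=2a\zeta/(1+\zeta^2)$ maps the disk conformally onto $\Omega$. Its derivative is outer, and positive on $(-1,1)$. We identify functions on $\Omega$ with functions on the disk by means of $\phi$.

The harmonic measure of $\Omega$ at $x\in(-a,a)$ is shared equally by the two sides of $J$. In total, it is
\begin{equation}\label{harm}
d\omega_x(s)=\frac{X(x)\,ds}{\pi|s-x|\sqrt{s^2-a^2}},\qquad s\in J .
\end{equation}
If $h$ is in the Smirnov class and has boundary values $h_\pm$ on the two sides of $J$, then
\begin{equation}\label{smir}
\log|h(x)|\le\int_J\tfrac12\log|h_+h_-|\,d\omega_x,
\end{equation}
with equality for outer $h$.

A Hankel operator on $H^2$ is one whose matrix in the basis $\{\zeta^j\}$ depends only on the sum of the indices.

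\begin{thm}[\cite{AAK}; see {\cite[Chapter 4]{Pel}}]\label{aak}
Suppose that $\Hk$ is a compact Hankel operator with singular values $\gamma_0\ge\gamma_1\ge\dots$. For each $k\ge0$, exactly one Hankel operator $\Hk_k$ of rank at most $k$ satisfies $\|\Hk-\Hk_k\|=\gamma_k$.
\end{thm}

\section{Summary}\label{summ}

An $n$-point rule consists of at most $n$ real nodes $x_j$ and complex weights $v_j$. Its error on $f$ is
\[
E(f)=\int_{-1}^1f(x)\,dx-\sum_jv_jf(x_j).
\]
Taking infima over all $n$-point rules, we define
\[
e_n=\inf\ \sup\big\{|E(f)|:f\in\B^1_{2c},\ \|f\|_1\le1\big\},\qquad
\tilde e_n=\inf\ \sup_{|\xi|\le2c}|E(e^{i\xi x})| .
\]
Note that the integrands have band limit $2c$, whereas $\psi_n,\chi_n,\lambda_n,\mu_n$ always correspond to band limit $c$.

The first proposition is the main result. It is proved in Sections~\ref{lower} and~\ref{upper}.

\begin{prop}\label{main}
Suppose that $c>0$, and that $n\ge0$ is an integer. Then,
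\[
\mu_n\le e_n\le160\,\mu_n .
\]
The upper bound is achieved by a rule with positive weights and with nodes in $(-1,1)$.
\end{prop}

Thus every estimate of the eigenvalues becomes an estimate of the cost of integration. The next proposition follows at once from Proposition~\ref{main} and the formula
\[
M(\alpha):=\#\{k:\mu_k>\alpha\}=\frac{2c}\pi+\frac1{\pi^2}\log\frac{1-\alpha}\alpha\cdot\log c+o(\log c)
\]
of Landau and Widom \cite{LW}, valid for fixed $0<\alpha<1$.

\begin{prop}
Suppose that $0<\varepsilon<1$, and that $N(\varepsilon)$ is the least $n$ with $e_n\le\varepsilon$. Then, $M(\varepsilon)\le N(\varepsilon)\le M(\varepsilon/160)$ for all $c>0$. In particular, for fixed $\varepsilon$ and $c\to\infty$,
\[
N(\varepsilon)=\frac{2c}\pi+\frac1{\pi^2}\Big(\log\frac1\varepsilon+\vartheta\Big)\log c,
\]
where $\log(1-\varepsilon)-o(1)\le\vartheta\le\log160+o(1)$.
\end{prop}

To each root $t$ of $\psi_n$, inside or outside $I$, we assign the weight
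\begin{equation}\label{weight}
w(t)=\frac{2\psi_n^2(1)}{(1-t^2)\,\psi_n'(t)^2}.
\end{equation}
It is positive for $|t|<1$ and negative for $|t|>1$. The next two propositions are proved in Section~\ref{exact}.

\begin{prop}\label{ident}
Suppose that $\chi_n>c^2$, and that $f\in\B^1_{2c}$. Then,
\begin{equation}\label{gauss}
\int_{-1}^1f(x)\,dx-\mu_n\int_{-\infty}^\infty f(x)\,dx=\sum_{\psi_n(t)=0}w(t)f(t),
\end{equation}
and the series converges absolutely.
\end{prop}

Keeping only the roots in $I$ gives an explicit $n$-point rule. We denote its error by
\[
E_n(f)=\int_{-1}^1f(x)\,dx-\sum_{j=1}^nw(t_j)f(t_j),
\]
and we put
\[
\beta=\chi_n-c^2,\qquad D=\beta+c+1 .
\]
Note that $\beta<n(n+1)$.

\begin{prop}\label{expl}
Suppose that $\chi_n>c^2$.
\begin{itemize}
\item[(a)] If $f\in\B^1_{2c}$ is non-negative on $\R$, then $E_n(f)\le\mu_n\|f\|_1$. No $n$-point rule satisfies this inequality with a smaller constant.
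\item[(b)] If $f\in\B^1_{2c}$, then $|E_n(f)|\le(11+5\beta/\sqrt{\chi_n})\,\mu_n\|f\|_1$.
\item[(c)] If $f\in\B^\infty_{2c}$, then $|E_n(f)|\le90D\,|\lambda_n|^2\|f\|_\infty$. Moreover,
\[
\tfrac12|\lambda_n|^2\le\tilde e_n\le90D\,|\lambda_n|^2 .
\]
\end{itemize}
\end{prop}

The rule of \cite{OR1,OR2} has the same nodes, and the weights
\[
W_j=\int_{-1}^1\ell_j(x)\,dx,\qquad\ell_j(x)=\frac{\psi_n(x)}{\psi_n'(t_j)(x-t_j)} .
\]
The last proposition, proved in Section~\ref{orsec}, accounts for the accuracy that was observed for this rule.

\begin{prop}\label{orprop}
Suppose that $\chi_n>c^2$. Then, $|W_j/w(t_j)-1|\le\frac12c\sqrt{\chi_n}\,|\lambda_n|$ for all $j$. Also, for all real $|\xi|\le c$,
\[
\Big|\int_{-1}^1e^{i\xi x}\,dx-\sum_{j=1}^nW_je^{i\xi t_j}\Big|\le2000\,D^2|\lambda_n|^2 .
\]
\end{prop}

\section{Analytical Apparatus}\label{anal}

We abbreviate $\psi_n,\chi_n,\lambda_n,\mu_n$ to $\psi,\chi,\lambda,\mu$.

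\subsection{Lower Bounds}\label{lower}

\begin{lem}\label{fool}
Suppose that an $n$-point rule is given. Then, there is a non-negative $f\in\B^1_{2c}$, $f\not\equiv0$, with $E(f)\ge\mu\|f\|_1$. Moreover, $\tilde e_n\ge|\lambda|^2/2$.
\end{lem}

\begin{proof}
Choose $g=\sum_{k=0}^n\alpha_k\psi_k$ that vanishes at all nodes, with real $\alpha_k$ and $\sum\alpha_k^2=1$. Put $f=g^2$. By \eqref{orth}, $E(f)=1$ and $\|f\|_1=\sum\alpha_k^2/\mu_k\le1/\mu$.

By \eqref{int}, $g(x)=\int_Iu(t)e^{icxt}\,dt$ with $u=\sum\alpha_k\psi_k/\lambda_k$. Hence $f$ is a superposition of exponentials $e^{i\xi x}$, $|\xi|\le2c$, of total mass at most $(\int_I|u|)^2\le2|\lambda|^{-2}$. Therefore $1\le2|\lambda|^{-2}\sup_{|\xi|\le2c}|E(e^{i\xi x})|$.
\end{proof}

\subsection{PSWFs Outside the Interval}

Throughout Sections 4.2--4.4, we assume that $\beta>0$. Put $\Psi(z)=\sqrt{z^2-1}\,\psi(z)$ for $z\notin I$, where the square root is positive on $(1,\infty)$. As in \cite{Os}, the equation \eqref{ode} becomes
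\[
\Psi''+Q\Psi=0,\qquad Q=c^2-\beta\tau+\tau^2,\qquad\tau=\frac1{z^2-1}.
\]
We integrate by parts in \eqref{int} and in its derivative. This shows that $\Psi-\Psi_0$ and $\Psi'-\Psi_0'$ tend to zero at $+\infty$, where
\begin{equation}\label{amp}
\Psi_0(z)=A\sin\Big(cz-\frac{n\pi}2\Big),\qquad A=\frac{2\psi(1)}{c|\lambda|},\qquad 2\psi^2(1)=\pi c\mu A^2 .
\end{equation}
We define $s_0<s_*$ by $c^2s_0^2=\chi$ and $c^2s_*^2=\chi+c$, with $s_0>1$.

\begin{lem}\label{out}
Both $\Psi$ and $\Psi'$ are positive on $(1,s_*]$. On $[s_*,\infty)$,
\[
0<c^2-\beta\tau\le Q\le2c^2,\qquad\Psi^2+\Psi'^2/Q\ge A^2/2 .
\]
If $\beta\ge c$, then $Q$ increases on $[s_*,\infty)$, and $A^2/2$ may be replaced by $A^2$.
\end{lem}

\begin{proof}
Put $P=s^2-1$ and $V=c^2s^2-\chi=c^2P-\beta$, so that $(P\psi')'=-V\psi$. Since $V\le0$ on $(1,s_0]$, both $\psi$ and $\psi'$ are positive there. The function $u=-P\psi'/\psi$ satisfies $u'=V+u^2/P$, and $u<V/c$ at $s_0$. At a first point of $[s_0,s_*]$ with $u=V/c$, we would have
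\[
u'=V+\frac{V^2}{c^2P}\le2V\le2c<(V/c)',
\]
which is impossible. Hence $u<V/c\le1$ on $[s_0,s_*]$. It follows that $\psi$ has no root there, and that $\Psi'/\Psi=(s-u)/P>0$ on $(1,s_*]$.

For $s\ge s_*$ we have $\tau\le c^2/(\beta+c)<c$, which gives the bounds on $Q$. Since $Q=(\tau-\beta/2)^2+c^2-\beta^2/4$, the function $Q$ decreases in $s$ while $\tau>\beta/2$, and increases afterwards. If $\beta\ge c$, the decreasing part is empty. If $\beta<c$, then $Q$ falls by at most a factor of $2$ on that part, because $(c-\beta/2)^2\le c^2-\beta^2/4$.

Finally, $\mathcal E=\Psi^2+\Psi'^2/Q$ tends to $A^2$ at infinity, and
\[
\mathcal E'=-Q'\Psi'^2/Q^2,\qquad(Q\mathcal E)'=Q'\Psi^2 .
\]
The first identity gives $\mathcal E\ge A^2$ where $Q$ increases. The second then gives $\mathcal E\ge A^2/2$ where $Q$ decreases.
\end{proof}

From now on, $a$ denotes the least root of $\Psi'$ in $(1,\infty)$, and $s_1<s_2<\dots$ denote the roots of $\psi$ in $(1,\infty)$. By Lemma~\ref{out}, $s_*<a<s_1$.

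\begin{lem}\label{wts}
Put $\delta=\pi/(\sqrt2\,c)$ and $q_k=c^2s_k^2-\chi$. Then, the points $\pm s_k$ are at least $\delta$ apart, and
\begin{equation}\label{wb}
\Psi'(s_k)^2\ge\frac{c^2A^2}{2(1+\beta/q_k)},\qquad|w(\pm s_k)|\le|\lambda|^2\Big(1+\frac\beta{q_k}\Big).
\end{equation}
Moreover, $q_k\ge\pi\sqrt{\chi/2}$, and for all $R>0$,
\begin{equation}\label{wsum}
\sum_{s_k<R}\Big(1+\frac\beta{q_k}\Big)\le\frac R\delta+\frac12+\beta .
\end{equation}
\end{lem}

\begin{proof}
Since $Q\le2c^2$, Section~\ref{sturm} gives $s_1-a\ge\delta/2$ and $s_{k+1}-s_k\ge\delta$. Thus $s_k-s_0\ge(k-\frac12)\delta$. From $q_k=c^2(s_k-s_0)(s_k+s_0)$ we obtain $q_k\ge\pi\sqrt{\chi/2}$ and $q_k\ge\frac{\pi^2}2(k-\frac12)^2$. Hence $\sum1/q_k\le1$, and \eqref{wsum} follows.

At $s_k$ we have $c^2-\beta\tau=c^2/(1+\beta/q_k)$, so Lemma~\ref{out} gives the first inequality in \eqref{wb}. The second follows from $|w(s_k)|=2\psi^2(1)/\Psi'(s_k)^2$ and \eqref{amp}.
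\end{proof}

We call $R$ \emph{admissible} if $cR\ge20D$ and $|\Psi_0(R)|=A$. The least admissible $R$ satisfies $cR\le20D+\pi\le23.2D$.

\begin{lem}\label{cplx}
Suppose that $R$ is admissible and $z=x+iy$. Suppose also that either $|x|=R$, or $|x|\le R\le|y|$. Then,
\[
|\Psi(z)|\ge0.36\,Ae^{c|y|}.
\]
Moreover, $\Psi^2(R+iy)\to A^2\cosh^2(cy)$ for each $y$, as $R\to\infty$ through admissible values.
\end{lem}

\begin{proof}
By symmetry we may assume that $x,y\ge0$. Consider the polygonal path that runs from $+\infty$ to $R$, then to $R+iy$, and then to $z$. The imaginary part does not decrease along it, and
\[
\Psi(z)=\Psi_0(z)+\int_{+\infty}^z\frac{\sin c(z-\zeta)}c\,\big(c^2-Q(\zeta)\big)\Psi(\zeta)\,d\zeta .
\]
On the path, $|\zeta|\ge R>20$, so $|c^2-Q|\le1.01D/|\zeta|^2$. Also, $\int|\zeta|^{-2}|d\zeta|\le(1+\pi/2)/R$. Gronwall's inequality for $|\Psi(\zeta)|e^{-c\operatorname{Im}\zeta}$ yields
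\[
|\Psi(z)-\Psi_0(z)|\le Ae^{cy}(e^\kappa-1),\qquad\kappa=\frac{2.6D}{cR}\le0.13 .
\]
We have $|\Psi_0(z)|=A\cosh cy$ if $x=R$, and $|\Psi_0(z)|\ge A\sinh cy$ in general. Since $cR\ge20$, in both cases $|\Psi_0(z)|\ge0.499Ae^{cy}$. As $e^{0.13}-1<0.139$, both claims follow.
\end{proof}

\subsection{The Quadrature Identity and the Explicit Rule}\label{exact}

Let $C_R$ denote the positively oriented boundary of the square $|x|,|y|\le R$.

\begin{lem}\label{rem}
Suppose that $f$ is entire, and that $R$ is admissible. Then,
\[
\bigg|\int_{-1}^1f-\mu\int_{-R}^Rf-\sum_{\psi(t)=0,\ |t|<R}w(t)f(t)\bigg|\le2\mu\oint_{C_R}|f(z)|e^{-2c|y|}\,|dz| .
\]
\end{lem}

\begin{proof}
Let $F$ be a primitive of $f$, and put
\[
K(z)=\frac{2\psi^2(1)}{(z^2-1)\psi^2(z)} .
\]
This function is even, and has simple poles at $\pm1$ with residues $\pm1$. At a root $t$ of $\psi$, the equation \eqref{ode} gives $\psi''(t)/\psi'(t)=2t/(1-t^2)$. Hence
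\[
(z^2-1)\psi^2(z)=(t^2-1)\psi'(t)^2(z-t)^2\big(1+O((z-t)^2)\big).
\]
So the principal part of $K$ at $t$ is $-w(t)/(z-t)^2$, with no residue. Therefore,
\begin{equation}\label{res}
\frac1{2\pi i}\oint_{C_R}FK\,dz=\int_{-1}^1f-\sum_{|t|<R}w(t)f(t).
\end{equation}

By Lemma~\ref{cplx} and \eqref{amp}, $|K|\le\pi c\mu e^{-2c|y|}/0.36^2$ on the set described in that lemma. Since $K$ has no residues in $\operatorname{Re}z>1$, the integral $\int_\R K(R+iy)\,dy$ is the same for all admissible $R$. Letting $R\to\infty$, we find by dominated convergence that
\begin{equation}\label{jump}
\int_\R K(\pm R+iy)\,dy=\pi c\mu\int_\R\frac{dy}{\cosh^2cy}=2\pi\mu .
\end{equation}

On the upper and lower halves of $C_R$, respectively, define $L(z)=\int_z^{z\pm i\infty}K(\zeta)\,d\zeta$. Then $L'=-K$ and $|L|\le4\pi\mu e^{-2c|y|}$. By \eqref{jump}, at both points $\pm R$ the upper value of $L$ exceeds the lower one by $2\pi i\mu$. Integration by parts on each half of $C_R$ shows that the left-hand side of \eqref{res} equals
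\[
\mu\big(F(R)-F(-R)\big)+\frac1{2\pi i}\oint_{C_R}fL\,dz .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ident}]
By Lemma~\ref{wts} and \eqref{samp}, the series converges absolutely, and both sides of \eqref{gauss} are continuous functionals on $\B^1_{2c}$. Since $f(rx)\to f(x)$ in $L^1$ as $r\uparrow1$, we may assume that $f\in\B^1_\sigma$ with $\sigma<2c$. Then the integrand on the right in Lemma~\ref{rem} is at most $\|f\|_\infty e^{-(2c-\sigma)|y|}$. As $R\to\infty$, the contribution of the horizontal sides tends to zero. So does that of the vertical sides, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{expl}]
For $f\in\B^1_{2c}$, the identity \eqref{gauss} reads
\[
E_n(f)=\mu\int_\R f-\sum_{k\ge1}|w(s_k)|\big(f(s_k)+f(-s_k)\big).
\]
Together with Lemma~\ref{fool}, this proves (a). By Lemma~\ref{wts}, \eqref{samp} and $|\lambda|^2=2\pi\mu/c$, it also gives
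\[
|E_n(f)|\le\mu\|f\|_1\Big[1+(2\pi+2\sqrt2)\Big(1+\frac{\sqrt2\,\beta}{\pi\sqrt\chi}\Big)\Big],
\]
which implies (b).

To prove (c), suppose that $\|f\|_\infty\le1$, and take the least admissible $R$. By Lemma~\ref{rem}, \eqref{wb} and \eqref{wsum},
\[
|E_n(f)|\le16\mu R+2\mu R+2|\lambda|^2\Big(\frac R\delta+\frac12+\beta\Big)\le(3.77\,cR+2D)|\lambda|^2\le90D|\lambda|^2 .
\]
The lower bound on $\tilde e_n$ is part of Lemma~\ref{fool}.
\end{proof}

\subsection{Three Inequalities for Large $\chi_n$}

The factor in Proposition~\ref{expl}(b) is unbounded, so a different rule is needed when $\beta/\sqrt\chi$ is large. Throughout this subsection, we assume that
\begin{equation}\label{big}
\beta>27\sqrt\chi .
\end{equation}
Since $\chi>c^2$ and $\chi>\beta$, this implies $\beta>27c$ and $\beta>729$. We use the notation of Section~\ref{slit}, with $a$ the least root of $\Psi'$ in $(1,\infty)$.

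The first lemma bounds $\psi$ from above on $I$. Its proof uses the monotone ratio that drives the Pr\"ufer analysis in \cite{Os}.

\begin{lem}\label{inside}
For all $x\in I$,
\[
c\sqrt{1-x^2}\,X(x)\,\psi^2(x)\le\tfrac{15}4\,\psi^2(1).
\]
\end{lem}

\begin{proof}
We first bound $a$. Define $\hat s>1$ by $c^2(\hat s^2-1)=5\beta/4$. Then $Q>c^2/5$ on $[\hat s,\infty)$, and $c\hat s\le1.12\sqrt\chi$. Since $\Psi\Psi'>0$ on $(1,a)$, Section~\ref{sturm} gives $ca\le c\hat s+\pi\sqrt5/2$. By \eqref{big},
\[
c^2(a^2-1)\le\tfrac54\beta+7.9\sqrt\chi+12.4\le\tfrac{25}{16}\beta .
\]
Put $p=1-x^2$, $q=\chi-c^2x^2=\beta+c^2p$ and $U=\sqrt{pq}$. The last inequality gives $cX\le\frac54\sqrt q$ on $I$. So it suffices to prove that $U\psi^2\le3\psi^2(1)$ on $[0,1]$.

On $[0,1)$, define
\[
\eta=-\frac{pU'}{2U^2}=\frac x{2U}\Big(1+\frac{c^2p}q\Big),\qquad N=U\psi^2+\frac{(p\psi')^2}U,\qquad Z=N-2\eta\,p\,\psi\psi' .
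\]
The function $\eta$ is non-negative and increasing, because
\[
4p^{3/2}q^{5/2}\eta'=\tfrac32p^2q'^2+\tfrac12q^2p'^2-pq^2p''-p^2qq''>0 .
\]
The function $U$ decreases from $\sqrt\chi>27$ to $0$. Define $x_0$ by $U(x_0)=6/5$. At this point $c^2p/q=c^2U^2/q^2<0.002$, so $\eta(x_0)<0.42$. By \eqref{sonin}, $N\le U\psi^2(1)$, which proves the claim on $[x_0,1]$.

On $[0,x_0]$, the equation \eqref{ode} gives $Z'=-2\eta'p\psi\psi'$. Since $|2p\psi\psi'|\le N$, we have $(1-\eta)N\le Z\le(1+\eta)N$ and $Z'\ge-\eta'Z/(1-\eta)$. Hence $Z/(1-\eta)$ is non-decreasing, and
\[
U\psi^2\le N\le\frac Z{1-\eta}\le\frac{1+\eta(x_0)}{1-\eta(x_0)}N(x_0)\le\frac{1.42}{0.58}\cdot\frac65\,\psi^2(1)<3\psi^2(1).\qedhere
\]
\end{proof}

The second lemma bounds the geometric mean of $\Psi^2$ on $J$ from below.

\begin{lem}\label{geo}
For all $x\in I$,
\[
\int_J\log\Psi^2\,d\omega_x\ge\log(A^2/13).
\]
\end{lem}

\begin{proof}
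The function $\Psi^2$ is even and bounded on $J$. On each of the two rays of $J$, the density \eqref{harm} decreases to zero as $|s|$ grows. It is therefore a positive superposition of uniform densities on the sets $a\le|s|\le T$ of that ray. Since $e^{2.56}<13$, it suffices to show that
\begin{equation}\label{avg}
\int_a^T\log\frac{|\Psi(s)|}A\,ds\ge-1.28\,(T-a)\qquad\text{for all }T>a .
\end{equation}

The roots of $\Psi$ and $\Psi'$ cut $[a,\infty)$ into intervals on which $|\Psi|$ alternately falls and rises. On the first one it falls. By Lemma~\ref{out}, $|\Psi|$ is concave on each of them, and is at least $A$ at the end where $\Psi'=0$. So $|\Psi|/A$ lies above the linear function that equals $1$ at this end and $0$ at the other. Thus the mean of $\log(|\Psi|/A)$ is at least $-1$ over each complete interval, and over each initial part of a falling interval.

It remains to treat the case where $T$ lies in a rising interval. Let this interval start at $s_k$ and have length $l$, and write $T=s_k+\kappa l$. The integral over $[s_k,T]$ is at least $-\kappa l+l\kappa\log\kappa$. Since $Q$ increases, Section~\ref{sturm} shows that $l\le\pi/(2\sqrt{Q(s_k)})$, and that the preceding interval is at least this long. Hence $T-a\ge(1+\kappa)l$. Now \eqref{avg} follows from $\kappa\log\kappa+0.28\kappa\ge-e^{-1.28}>-0.28$.
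\end{proof}

The third lemma is the central step. Define $r\in(0,1)$ by $\phi(r)=1$, and let $\nu$ be the measure $e^{2cX(\phi(\zeta))}d\zeta$ on $[-r,r]$. Let $B$ be the Blaschke product with the $n$ roots $\phi^{-1}(t_j)$.

\begin{lem}\label{key}
Suppose that $G\in BH^2$. Then,
\[
\int|G|^2\,d\nu\le160\,\pi\mu\,\|G\|_{H^2}^2 .
\]
\end{lem}

\begin{proof}
The function $\psi e^{-cX}$ is bounded in $\Omega$, and its only roots there are $t_1,\dots,t_n$. As a function on the disk, it continues analytically across the circle except at $\pm i$. So its singular inner factor can only come from point masses at $\pm i$. Such a mass would force exponential decay along one half of the imaginary axis of $\Omega$. This is excluded by Lemma~\ref{cplx} and the inequality $X(iy)\le|y|+a$. Hence $\psi e^{-cX}=BO$, where $O$ is outer.

Regard $h=G^2e^{2cX}/\phi'$ as a function on $\Omega$, and put $H=\frac12(|h_+|+|h_-|)$ on $J$. Since $\operatorname{Re}X=0$ on $J$, a change of variables gives
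\[
\int_I|h|\,dx=\int|G|^2\,d\nu,\qquad\int_JH\,ds=\pi\|G\|_{H^2}^2 .
\]
The quotient $h/\psi^2=(G/B)^2/(O^2\phi')$ is in the Smirnov class. By \eqref{smir}, for $x\in I$,
\[
|h(x)|\le\psi^2(x)\exp\int_J\log\frac H{\psi^2}\,d\omega_x .
\]
We factor
\[
\frac H{\psi^2}=\frac1{\Psi^2}\cdot\sqrt{\frac{s^2-1}{s^2-a^2}}\cdot H\sqrt{(s^2-1)(s^2-a^2)},
\]
and estimate the geometric mean of each factor with respect to $\omega_x$. For the first factor, it is at most $13/A^2$ by Lemma~\ref{geo}. The second factor is the boundary modulus of the outer function $(X+X(1))/X$, so its geometric mean is $1+X(1)/X(x)\le2$. For the third, we use Jensen's inequality and \eqref{harm}. Together with Lemma~\ref{inside}, this gives
\[
|h(x)|\le\frac{26\,\psi^2(x)X(x)}{\pi A^2}\int_J\frac{H(s)\sqrt{s^2-1}}{|s-x|}\,ds
\le\frac{195\,\psi^2(1)}{2cA^2}\int_J\frac{H(s)\sqrt{s^2-1}}{\pi|s-x|\sqrt{1-x^2}}\,ds .
\]
We integrate over $x\in I$, using
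\[
\int_{-1}^1\frac{dx}{|s-x|\sqrt{1-x^2}}=\frac\pi{\sqrt{s^2-1}} .
\]
By \eqref{amp}, we obtain $\int_I|h|\le\frac{195}4\pi\mu\int_JH\le160\,\mu\int_JH$.
\end{proof}

\subsection{A Rule of Optimal Order}\label{upper}

\begin{thm}\label{rule}
Suppose that \eqref{big} holds. Then, there is an $n$-point rule with positive weights and with nodes in $(-1,1)$ such that
\[
|E(f)|\le160\,\mu\int_J|f|\qquad\text{for all }f\in\B^1_{2c}.
\]
\end{thm}

\begin{proof}
Define $\Hk$ on $H^2$ by $\langle\Hk G_1,G_2\rangle=\int G_1\overline{G_2}\,d\nu$. This is a compact, positive definite Hankel operator, whose matrix consists of the moments of $\nu$. Denote its eigenvalues by $\gamma_0\ge\gamma_1\ge\dots>0$, and put $\gamma=\gamma_n$. The space $BH^2$ has codimension $n$, so Lemma~\ref{key} and the minimax principle give $\gamma\le160\pi\mu$.

\emph{Construction of the rule.} Let $k\le n$ be the number of eigenvalues that exceed $\gamma$, so that $\gamma_k=\gamma$. Let $\Hk_k$ be the operator of Theorem~\ref{aak}. By uniqueness its matrix is real, so it is self-adjoint. Since $\Hk_k\ge\Hk-\gamma$, it has $k$ positive eigenvalues. As its rank is at most $k$, it is positive semidefinite of rank $k$. By Hamburger's theorem, its matrix consists of the moments of a positive measure $\nu_k$ with $k$ atoms. The atoms lie in $(-1,1)$, because $\Hk_k$ is bounded.

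Put $\Lambda(F)=\int F\,d\nu-\int F\,d\nu_k$. Every $F\in H^1$ is a product $G_1G_2$ with $\|G_1\|_{H^2}\|G_2\|_{H^2}=\|F\|_{H^1}$. Hence $\|\Hk-\Hk_k\|=\gamma$ implies
\begin{equation}\label{lam}
|\Lambda(F)|\le\gamma\|F\|_{H^1}.
\end{equation}
Given $f\in\B^1_{2c}$, take $F=fe^{-2cX}\phi'$. The function $fe^{-2cX}$ is bounded in $\Omega$, so $F$ is in the Smirnov class. Its boundary values are integrable. Thus $F\in H^1$, and $\|F\|_{H^1}=\pi^{-1}\int_J|f|$. Also,
\[
\int F\,d\nu=\int_If,\qquad\int F\,d\nu_k=\sum_{j=1}^kv_jf(x_j),
\]
where the $x_j\in(-a,a)$ are the images of the atoms under $\phi$, and the weights $v_j>0$ do not depend on $f$. Now \eqref{lam} gives the stated error bound.

\emph{Location of the nodes.} The span of the first $k+1$ eigenvectors of $\Hk$ contains a unit vector $G$ with real coefficients that vanishes at all atoms of $\nu_k$. Then $\Lambda(G^2)=\int G^2d\nu\ge\gamma$, so $G^2$ gives equality in \eqref{lam}. By the Hahn--Banach theorem, $\Lambda(F)=\int F\Theta\,dm$ with $|\Theta|\le\gamma$. The equality forces $G^2\Theta=\gamma|G|^2$ almost everywhere on the circle.

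Suppose that some node satisfies $x_j\ge1$, and put $u=(1+\phi)/(x_j-\phi)$. This rational function is bounded and negative on the circle, and positive on $(-r,r)$. Its only pole in the disk is simple and lies at an atom. Hence $G^2u$ is in $H^1$ and vanishes at all atoms. We obtain
\[
0<\int G^2u\,d\nu=\Lambda(G^2u)=\gamma\int|G|^2u\,dm<0,
\]
a contradiction. The case $x_j\le-1$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
The lower bound is contained in Lemma~\ref{fool}. For the upper bound, note first that the rule with no nodes has error at most $\min\{1,4c/\pi\}\|f\|_1$. By \eqref{mulow}, this settles the case $n=0$.

Suppose that $n\ge1$ and $\chi\le c^2$. If $n=1$, then $c^2>2$. If $n\ge2$, then $c>\pi n/2$ by Theorem~\ref{osi}. In these two cases, \eqref{mulow} gives $\mu\ge\frac12(\sqrt2/\pi)^3$ and $\mu\ge\frac12e^{-5/2}$, respectively. Both numbers exceed $1/25$, so the rule with no nodes suffices again.

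If $0<\beta\le27\sqrt\chi$, the explicit rule has error at most $146\,\mu\|f\|_1$, by Proposition~\ref{expl}(b). If $\beta>27\sqrt\chi$, Theorem~\ref{rule} applies.
\end{proof}

\subsection{The Rule of Osipov and Rokhlin}\label{orsec}

\begin{proof}[Proof of Proposition~\ref{orprop}]
The function $\ell_j$ belongs to $\B^1_c$, and vanishes at all roots of $\psi$ except $t_j$. By \eqref{gauss}, $W_j-w(t_j)=\mu\int_\R\ell_j$. Put
\[
g_j(u)=\int_{-1}^u\psi(v)e^{ict_j(v-u)}\,dv .
\]
Then $g_j(\pm1)=0$ and $g_j'+ict_jg_j=\psi$. Integration by parts in \eqref{int} gives
\[
\frac{\lambda\psi(x)}{x-t_j}=-ic\int_{-1}^1g_j(u)e^{icxu}\,du .
\]
By Fourier inversion,
\begin{equation}\label{diff}
W_j-w(t_j)=-\frac{ic\bar\lambda}{\psi'(t_j)}\int_{-1}^0\psi(u)e^{ict_ju}\,du .
\end{equation}
(The same correction term occurs in \cite{OR1}, in the expansion of $\ell_j$ into PSWFs.) We have $\int_{-1}^0|\psi|\le1/\sqrt2$. By Theorem~\ref{osi}, $\psi(1)>1/\sqrt2$ and $(1-t_j^2)|\psi'(t_j)|\le\sqrt\chi\,\psi(1)$. The first claim now follows from \eqref{diff} and \eqref{weight}.

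Since the weights are real, we may assume in the second claim that $0\le\xi\le c$. By \eqref{diff},
\[
\sum_j\big(W_j-w(t_j)\big)e^{i\xi t_j}=-ic\bar\lambda\int_{-1}^0\psi(u)\,T(\xi+cu)\,du,\qquad T(\theta)=\sum_j\frac{e^{i\theta t_j}}{\psi'(t_j)} .
\]
Only the values $|\theta|\le c$ occur here. We apply the residue theorem to $e^{i\theta z}/\psi(z)$ on $C_R$, with the least admissible $R$. By Lemma~\ref{cplx}, this function is at most $4R/A$ in modulus on $C_R$. By \eqref{wb}, $1/|\psi'(s_k)|\le\sqrt2R(1+\beta/q_k)/(cA)$ for $s_k<R$. With \eqref{wsum}, we obtain
\[
|T(\theta)|\le\frac{16R^2}{\pi A}+\frac{2\sqrt2R}{cA}\Big(\frac R\delta+\frac12+\beta\Big)\le\frac{6.6R^2}A .
\]
Since $1/A\le c|\lambda|/\sqrt2$, the two rules differ on $e^{i\xi x}$ by at most $3.3(cR)^2|\lambda|^2\le1800D^2|\lambda|^2$. It remains to apply Proposition~\ref{expl}(c).
\end{proof}

\section{An Example and Open Questions}\label{last}

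The identity \eqref{gauss} can be checked by hand, to leading order, for $n=1$ and $c\to0$. In this limit $\psi_1(x)$ is proportional to the spherical Bessel function $j_1(cx)$. Also, $\mu_1\approx2c^3/(9\pi)$ and $w(0)\approx2-2c^2/5$. The numbers $cs_k$ tend to the positive roots $\xi_k$ of $\tan\xi=\xi$, and $w(s_k)\approx-2c^2/(9\sin^2\xi_k)$. Take $f(x)=\sin^2(cx)/(cx)^2$. The terms of order $c^2$ in \eqref{gauss} give
\[
-\frac29-\frac29=-\frac25-\frac49\sum_{k\ge1}\frac1{\xi_k^2},
\]
which is the classical identity $\sum\xi_k^{-2}=1/10$.

Two questions remain open. First, the constant $160$ has not been optimized. A formal WKB calculation suggests that $e_n/\mu_n\to\pi/2$ when $n\to\infty$ and $\mu_n\to0$, but we have not proved this. Second, the bounded ratio in Proposition~\ref{main} is proved for the $L^1$ norm only. For exponentials, the two bounds in Proposition~\ref{expl}(c) still differ by the polynomial factor $180D$.

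\begin{thebibliography}{99}

\bibitem{AAK} {\sc V. M. Adamyan, D. Z. Arov, M. G. Krein}, {\em Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem}, Math. USSR Sb. 15, 31--73 (1971).

\bibitem{BPS} {\sc L. Baratchart, V. A. Prokhorov, E. B. Saff}, {\em Best meromorphic approximation of Markov functions on the unit circle}, Found. Comput. Math. 1, 385--416 (2001).

\bibitem{BM} {\sc G. Beylkin, L. Monz\'on}, {\em On generalized Gaussian quadratures for exponentials and their applications}, Appl. Comput. Harmon. Anal. 12, 332--373 (2002).

\bibitem{Boas} {\sc R. P. Boas}, {\em Entire Functions}, Academic Press, 1954.

\bibitem{BK} {\sc A. Bonami, A. Karoui}, {\em Spectral decay of time and frequency limiting operator}, Appl. Comput. Harmon. Anal. 42, 1--20 (2017).

\bibitem{Duren} {\sc P. L. Duren}, {\em Theory of $H^p$ Spaces}, Academic Press, 1970.

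\bibitem{Fuchs} {\sc W. H. J. Fuchs}, {\em On the eigenvalues of an integral equation arising in the theory of band-limited signals}, J. Math. Anal. Appl. 9, 317--330 (1964).

\bibitem{GoR} {\sc A. A. Gonchar, E. A. Rakhmanov}, {\em Equilibrium distributions and degree of rational approximation of analytic functions}, Math. USSR Sb. 62, 305--348 (1989).

\bibitem{GR} {\sc A. Gopal, V. Rokhlin}, {\em A fast procedure for the construction of quadrature formulas for bandlimited functions}, arXiv:2307.15754.

\bibitem{KRD} {\sc S. Karnik, J. Romberg, M. A. Davenport}, {\em Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences}, Appl. Comput. Harmon. Anal. 55, 97--128 (2021).

\bibitem{Kul} {\sc A. Kulikov}, {\em Sharp estimates for eigenvalues of localization operators before the plunge region}, arXiv:2603.07407.

\bibitem{Lan} {\sc H. J. Landau}, {\em On the density of phase-space expansions}, IEEE Trans. Inform. Theory 39, 1152--1156 (1993).

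\bibitem{LW} {\sc H. J. Landau, H. Widom}, {\em Eigenvalue distribution of time and frequency limiting}, J. Math. Anal. Appl. 77, 469--481 (1980).

\bibitem{Mel} {\sc A. A. Melkman}, {\em $n$-widths and optimal interpolation of time- and band-limited functions}, in Optimal Estimation in Approximation Theory, Plenum, 55--68 (1977).

\bibitem{Os} {\sc A. Osipov}, {\em Certain inequalities involving prolate spheroidal wave functions and associated quantities}, Appl. Comput. Harmon. Anal. 35, 359--393 (2013).

\bibitem{OR1} {\sc A. Osipov, V. Rokhlin}, {\em Detailed analysis of prolate quadratures and interpolation formulas}, arXiv:1208.4816.

\bibitem{OR2} {\sc A. Osipov, V. Rokhlin}, {\em On the evaluation of prolate spheroidal wave functions and associated quadrature rules}, Appl. Comput. Harmon. Anal. 36, 108--142 (2014).

\bibitem{ORX} {\sc A. Osipov, V. Rokhlin, H. Xiao}, {\em Prolate Spheroidal Wave Functions of Order Zero}, Springer, 2013.

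\bibitem{Pel} {\sc V. V. Peller}, {\em Hankel Operators and Their Applications}, Springer, 2003.

\bibitem{RX} {\sc V. Rokhlin, H. Xiao}, {\em Approximate formulae for certain prolate spheroidal wave functions valid for large values of both order and band-limit}, Appl. Comput. Harmon. Anal. 22, 105--123 (2007).

\bibitem{SP} {\sc D. Slepian, H. O. Pollak}, {\em Prolate spheroidal wave functions, Fourier analysis and uncertainty I}, Bell System Tech. J. 40, 43--63 (1961).

\bibitem{Tref} {\sc L. N. Trefethen}, {\em Exactness of quadrature formulas}, SIAM Rev. 64, 132--150 (2022).

\bibitem{XRY} {\sc H. Xiao, V. Rokhlin, N. Yarvin}, {\em Prolate spheroidal wavefunctions, quadrature and interpolation}, Inverse Problems 17, 805--838 (2001).

\end{thebibliography}
\end{document}
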